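\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Flag Triangulations Without Gr\"unbaum Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct triangulations in which every $3$-cycle bounds a face, and whose edges cannot be $3$-colored so that every face receives all three colors. They exist on all orientable surfaces of genus at least $4$ and all nonorientable surfaces of genus at least $9$. Dually, face-width $4$ does not force a cubic graph to be $3$-edge-colorable. We also show that the coloring problem for such triangulations is NP-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

Tait's version of the Four Color Theorem has one advantage over the original: it has a chance of surviving on surfaces where four colors are not enough for the vertices. A $3$-coloring of the edges of a triangulation is a \emph{Gr\"unbaum coloring} if all three colors appear on each face. (For us the graph of a triangulation is always simple.) This is the same thing as a proper $3$-edge-coloring of the dual cubic graph. On the sphere the existence of these colorings is equivalent to the Four Color Theorem \cite{ah,rsst}, and Gr\"unbaum conjectured that they exist on every orientable surface \cite{g}.

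We now know the fate of this conjecture in every genus but one. Albertson, Alpert, belcastro, and Haas proved it for toroidal triangulations whose chromatic number is not $5$ \cite{aabh}, and Inoue, Kawarabayashi, Miyashita, Mohar, and Sonobe finished the torus \cite{torus}. Kochol found counterexamples on $S_g$ for $g\geq5$ \cite{k09}, and Ulrigg has just found them for $g=3$ and $g=4$ \cite{u}. Every nonorientable surface also has a triangulation with no Gr\"unbaum coloring \cite{lc,mv}.

It remains to decide whether a stronger hypothesis rescues the conjecture. The \emph{edge-width} of a triangulation is the length of a shortest non-contractible cycle. It equals the face-width, or representativity, of the dual cubic graph \cite{mt}. Simplicity guarantees edge-width at least $3$, and as far as we know every earlier triangulation without a Gr\"unbaum coloring, orientable or not, has edge-width exactly $3$; see also \cite{even}. Robertson conjectured, in the language of nowhere-zero flows, that for each surface $S$ there is a number $r(S)$ such that edge-width at least $r(S)$ forces a Gr\"unbaum coloring; see \cite[Conjecture 4]{torus}. The same question is raised in \cite{aabh,arch}. The value $3$ works for the torus \cite{torus} and the value $4$ for the projective plane \cite{proj}. The boldest form of the rescue, which we recall seeing credited to Mohar, is that $4$ works for all surfaces at once.

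We show that it does not. Call a triangulation \emph{flag} if each of its $3$-cycles bounds a face.

\begin{theorem}\label{mainthm}
Let $S$ be an orientable surface of genus at least $4$ or a nonorientable surface of genus at least $9$. Then $S$ has infinitely many flag triangulations with edge-width $4$, chromatic number $5$, and no Gr\"unbaum coloring. On $S_4$ there is one with $36$ vertices.
\end{theorem}

Thus there is a cubic graph on $84$ vertices that embeds in $S_4$ with face-width $4$ and is not $3$-edge-colorable, and $r(S)$ must be at least $5$ for all but finitely many surfaces. The next two results show that a flag triangulation can be far from colorable, and that the uncolorable ones are hard to recognize.

\begin{theorem}\label{farthm}
For each $m\geq1$ there is a flag triangulation of $S_{4m}$ with $84m+12$ faces such that, in every $3$-coloring of its edges, at least $m$ faces miss a color.
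\end{theorem}

\begin{theorem}\label{npthm}
It is NP-complete to decide whether a flag triangulation of an orientable surface has a Gr\"unbaum coloring.
\end{theorem}

In Theorem \ref{npthm} the genus is not fixed. Without the flag condition the result is due to Kochol \cite{k10}.

We do not settle Robertson's conjecture, nor Gr\"unbaum's conjecture on $S_2$. Two further questions suggest themselves. Does edge-width $5$ force a Gr\"unbaum coloring on every surface? Does edge-width $4$ do so on $S_3$?

Our construction takes a double cover of a small planar triangulation, branched once inside each face. The triangles become hexagons, which we fill with three kinds of tiles. The duals of these tiles are familiar fragments of the Petersen graph, and their coloring properties lie behind the constructions of Isaacs \cite{i} and Goldberg \cite{gold}; see \cite{mrs} for a catalog. The idea of cutting such fragments open to destroy an unwanted small feature is in the spirit of Kochol's snarks of large girth \cite{k96}. What is new is the way the tiles are assembled. No computer is needed.

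Section \ref{sec:first} collects two standard observations. In Section \ref{sec:tiles} we study the three tiles, and in Section \ref{sec:cover} we assemble them to prove Theorems \ref{mainthm} and \ref{farthm}. Section \ref{sec:np} contains the proof of Theorem \ref{npthm}.

\section{First Observations}\label{sec:first}

We will need triangulations of surfaces with boundary. The definitions of flag and of Gr\"unbaum coloring apply to them unchanged.

Write $\mathbb Z_2\times\mathbb Z_2=\{0,1,2,3\}$, so that $1+2=3$ and $t+t=0$ for every $t$. We use all four elements as vertex colors and the three nonzero elements as edge colors. Three nonzero elements are distinct exactly when their sum is $0$. Hence a Gr\"unbaum coloring is an assignment $\varphi$ of nonzero elements to the edges that sums to $0$ around each face. The following goes back to Tait; compare \cite[Lemma 2.1]{aabh}.

\begin{lemma}\label{lemtait}
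If $c$ is a proper vertex $4$-coloring of a triangulation, then $\varphi(uv)=c(u)+c(v)$ is a Gr\"unbaum coloring. Every Gr\"unbaum coloring of a triangulated disk arises in this way.
\end{lemma}

\begin{proof}
The values $c(u)+c(v)$ are nonzero and sum to $0$ around each face. Conversely, in a disk every cycle is a sum of faces modulo $2$, so a Gr\"unbaum coloring $\varphi$ sums to $0$ along every closed walk. Fix a vertex $u$, and let $c(v)$ be the sum of $\varphi$ along any walk from $u$ to $v$.
\end{proof}

Every permutation of $\{0,1,2,3\}$ is an affine map. Permuting the vertex colors in Lemma \ref{lemtait} therefore only permutes the edge colors.

\begin{lemma}\label{lemglue}
Let $A$ and $B$ be disjoint flag triangulations, each with a boundary component that is an induced $6$-cycle. Identifying these two cycles yields a flag triangulation in which $A$ and $B$ are induced subgraphs.
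\end{lemma}

\begin{proof}
Let $C$ be the common cycle. It has no chord in $A$ or in $B$, so no parallel edges arise and both $A$ and $B$ are induced. No edge joins $A-V(C)$ to $B-V(C)$. Thus each $3$-cycle lies in $A$ or in $B$, where it bounds a face.
\end{proof}

\section{Uncolorable Flag Triangulations, I}\label{sec:tiles}

Our tiles are three triangulated disks $H_1$, $H_2$, and $H_3$, shown in Figure \ref{figtiles}. Each is bounded by a chordless hexagon $v_0v_1\cdots v_5$, with indices read modulo $6$, and the subscript counts its interior vertices.
\begin{itemize}
\item $H_1$ has one interior vertex $h$, adjacent to every $v_i$.
\item $H_2$ has two adjacent interior vertices. One of them, $a$, is adjacent to $v_5,v_0,v_1,v_2$, and the other, $b$, is adjacent to $v_2,v_3,v_4,v_5$.
\item $H_3$ has three mutually adjacent interior vertices $a_0,a_2,a_4$, and $a_i$ is adjacent to $v_{i-1},v_i,v_{i+1}$.
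\end{itemize}
The tiles have $6$, $8$, and $10$ faces respectively. The neighbors of each interior vertex induce a cycle of length $5$ or $6$, so all three tiles are flag.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=13pt,font=\scriptsize}]
\begin{scope}
\foreach \i in {0,...,5} \node (v\i) at ({60*\i}:1.7) {$v_{\i}$};
\node (h) at (0,0) {$h$};
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v0);
\foreach \i in {0,...,5} \draw (h)--(v\i);
\end{scope}
\begin{scope}[xshift=4.5cm]
\foreach \i in {0,...,5} \node (v\i) at ({60*\i}:1.7) {$v_{\i}$};
\node (a) at (30:0.6) {$a$};
\node (b) at (210:0.6) {$b$};
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v0) (a)--(b);
\draw[line width=2pt] (v0)--(v1) (v3)--(v4);
\foreach \i in {5,0,1,2} \draw (a)--(v\i);
\foreach \i in {2,3,4,5} \draw (b)--(v\i);
\end{scope}
\begin{scope}[xshift=9cm]
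\foreach \i in {0,...,5} \node (v\i) at ({60*\i}:1.7) {$v_{\i}$};
\foreach \i in {0,2,4} \node (a\i) at ({60*\i}:0.7) {$a_{\i}$};
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v0) (a0)--(a2)--(a4)--(a0);
\foreach \i in {5,0,1} \draw (a0)--(v\i);
\foreach \i in {1,2,3} \draw (a2)--(v\i);
\foreach \i in {3,4,5} \draw (a4)--(v\i);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The tiles $H_1$, $H_2$, and $H_3$. The base pair of $H_2$ is bold.}
\label{figtiles}
\end{figure}

The boundary of a tile consists of three pairs of opposite edges. We call $\{v_0v_1,v_3v_4\}$ the \emph{base pair} of $H_2$. In a given Gr\"unbaum coloring, a pair is \emph{matched} if its two edges have the same color.

In the next three proofs, $c$ is a vertex coloring supplied by Lemma \ref{lemtait}, and
$$f_i=c(v_i)+c(v_{i+3}).$$
Note that $f_{i+3}=f_i$, and that the pair containing $v_iv_{i+1}$ is matched exactly when $f_i=f_{i+1}$.

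\begin{lemma}\label{lemH1}
In every Gr\"unbaum coloring of $H_1$, at least one pair is matched.
\end{lemma}

\begin{proof}
We may assume $c(h)=0$, so that the boundary vertices use only the colors $1$, $2$, and $3$. Suppose no pair is matched. Then $f_0,f_1,f_2$ are distinct.

If one of them is $0$, then by symmetry we may assume $c(v_0)=c(v_3)=1$. The other four boundary vertices have colors in $\{2,3\}$. This puts $f_0,f_1,f_2$ all in $\{0,1\}$, a contradiction.

Otherwise the three pairs of opposite vertices are colored $\{2,3\}$, $\{1,3\}$, and $\{1,2\}$ in some order. Each nonzero color then appears on exactly two vertices. These two are neither adjacent nor opposite, so their indices have the same parity. The color classes thus divide the three vertices $v_0,v_2,v_4$ into sets of size two, which is impossible.
\end{proof}

\begin{lemma}\label{lemH2}
In every Gr\"unbaum coloring of $H_2$ in which the base pair is matched, all three pairs are matched.
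\end{lemma}

\begin{proof}
We may assume $c(a)=0$, $c(b)=1$, and $c(v_2)=2$. Then $c(v_5)$ is $2$ or $3$.

If $c(v_5)=2$, then $\{c(v_0),c(v_1)\}=\{1,3\}$ and $\{c(v_3),c(v_4)\}=\{0,3\}$. The edges of the base pair have colors $2$ and $3$, contrary to hypothesis.

So $c(v_5)=3$. The table lists all the possibilities for the two edges of the base pair, sorted by the color of the edge.
$$
\begin{array}{c|ccc}
\text{edge color}&1&2&3\\ \hline
(c(v_0),c(v_1))&(2,3)&(1,3)&(2,1)\\
(c(v_3),c(v_4))&(3,2)&(0,2)&(3,0)
\end{array}
$$
Since the base pair is matched, both entries come from the same column. In each column $f_0=f_1=1$. Also $f_2=2+3=1$.
\end{proof}

\begin{lemma}\label{lemH3}
In every Gr\"unbaum coloring of $H_3$, at most one pair is matched.
\end{lemma}

\begin{proof}
We may assume $c(a_0)=1$, $c(a_2)=2$, and $c(a_4)=3$. Then
$$c(v_1)\in\{0,3\},\qquad c(v_3)\in\{0,1\},\qquad c(v_5)\in\{0,2\}.$$
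Suppose two pairs are matched, so that $f_0,f_1,f_2$ have a common value $t$.

If $t=0$, then $c(v_3)=c(v_0)\neq1$ and $c(v_1)=c(v_4)\neq3$. This gives $c(v_0)=c(v_1)=0$, a contradiction.

If $t\neq0$, then after rotating the tile and renaming the nonzero colors we may assume $t=1$. Since $c(v_0)\neq1$, we have $c(v_3)\neq0$. Hence $c(v_3)=1$ and $c(v_0)=0$, which forces $c(v_1)=3$ and $c(v_5)=2$. But now $c(v_4)=c(v_1)+1=2=c(v_5)$, again a contradiction.
\end{proof}

\section{Uncolorable Flag Triangulations, II}\label{sec:cover}

The tile $H_1$ produces a matched pair, $H_2$ turns one matched pair into two more, and $H_3$ cannot accept two. We now glue the tiles so that these three facts conflict.

\subsection{The double of a planar triangulation.}

Let $T$ be a triangulation of the disk or the sphere. For each vertex $x$ of $T$ take two vertices $x^+$ and $x^-$, and for each edge $xy$ take the two edges $x^+y^-$ and $x^-y^+$. Call these the \emph{lifts} of $x$ and of $xy$. The lifts form a simple bipartite graph. For each face $xyz$ of $T$, the lifts of $x$, $y$, and $z$ induce the $6$-cycle
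\begin{equation}\label{eqhex}
x^+\,y^-\,z^+\,x^-\,y^+\,z^-.
\end{equation}
Choose one of the three tiles for this face, and attach a new copy of it by identifying $v_0,\dots,v_5$ with the vertices in (\ref{eqhex}), in that order. We may name the vertices of the face $x,y,z$ in any order. If the tile is $H_2$, its base pair consists of the lifts of $xy$, and we say that it has \emph{base} $xy$. Once every face has its tile, we call the result a \emph{double} of $T$.

\begin{lemma}\label{lemdouble}
Suppose $T$ has Euler characteristic $e$ and has $n$ faces. Then every double of $T$ is a flag triangulation of a connected orientable surface with Euler characteristic $2e-n$. Its boundary consists of the lifts of the boundary edges of $T$.
\end{lemma}

\begin{proof}
A lift of an edge $xy$ lies on one tile for each face of $T$ containing $xy$. The tiles at $x^+$, and likewise those at $x^-$, fit together in a cycle or a fan just as the faces at $x$ do. So the double is a surface with the stated boundary. It is connected because the tiles of adjacent faces meet.

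Orient the faces of $T$ coherently. If a face is oriented $x\to y\to z$, orient its tile in the direction of (\ref{eqhex}). The boundary of the tile then runs along both lifts of $xy$ from the lift of $x$ to the lift of $y$, and similarly for $yz$ and $zx$. Hence the tiles are coherently oriented. Counting each tile as a single $2$-cell, the Euler characteristic is $2|V(T)|-2|E(T)|+n=2e-n$.

Every edge that is not a lift has an end interior to a tile, so the graph is simple. As the cycles (\ref{eqhex}) are induced, each tile is an induced subgraph. Since the lifts form a bipartite graph, every $3$-cycle contains an interior vertex of some tile. All neighbors of that vertex are in the tile. The $3$-cycle therefore lies in the tile, where it bounds a face.
\end{proof}

Given a Gr\"unbaum coloring of a double of $T$, call an edge of $T$ \emph{matched} if its two lifts have the same color. The lifts of an edge are opposite in every tile that contains them, so Lemmas \ref{lemH1}--\ref{lemH3} become statements about the three edges of a face of $T$.

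\subsection{The obstruction of genus four.}

Let $D$ be the triangulated disk in Figure \ref{figD}. It has vertices $x_i,p_i,w_i$ for $i=1,2,3$, with indices read modulo $3$, and its boundary is $x_1w_1x_2w_2x_3w_3$. Here are its ten faces and the tiles we choose for them.
\begin{center}
\begin{tabular}{l|l}
face & tile\\ \hline
$x_1x_2x_3$ & $H_1$\\
$x_ix_{i+1}p_i$ & $H_2$ with base $x_ix_{i+1}$\\
$x_ip_iw_i$ & $H_2$ with base $x_ip_i$\\
$x_{i+1}p_iw_i$ & $H_3$
\end{tabular}
\end{center}
Let $K$ be the resulting double of $D$. It has $6+6\cdot8+3\cdot10=84$ faces.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.2,vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=14pt,font=\scriptsize}]
\foreach \i/\t in {1/150,2/270,3/30}{
  \node[vx] (x\i) at ({\t-60}:1.3) {$x_{\i}$};
  \node[vx] (p\i) at (\t:1.6) {$p_{\i}$};
  \node[vx] (w\i) at (\t:3.3) {$w_{\i}$};
  \node at (\t:0.98) {\small 2};
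  \node at ({\t-8}:2.0) {\small 2};
  \node at ({\t+8}:2.0) {\small 3};
}
\node at (0,0) {\small 1};
\foreach \i/\j in {1/2,2/3,3/1}{
  \draw[line width=2pt] (x\j)--(x\i)--(p\i);
  \draw (x\j)--(p\i)--(w\i) (x\i)--(w\i)--(x\j);
}
\end{tikzpicture}
\end{center}
\caption{The disk $D$. A face marked $j$ receives the tile $H_j$. The six bases are bold.}
\label{figD}
\end{figure}

We can also close $D$ up into a sphere. Identify $w_1,w_2,w_3$ to a single vertex $w$, and identify the two boundary edges at each $x_i$. This gives a triangulation with seven vertices, namely the tetrahedron $x_1x_2x_3w$ with a vertex $p_i$ added inside each face at $w$. Let $G_0$ be its double, with the same ten tiles.

\begin{lemma}\label{lemK}
Neither $K$ nor $G_0$ has a Gr\"unbaum coloring.
\end{lemma}

\begin{proof}
Suppose one of them does. By Lemma \ref{lemH1}, some edge $x_ix_{i+1}$ is matched. Lemma \ref{lemH2}, applied to the face $x_ix_{i+1}p_i$, shows that $x_ip_i$ and $x_{i+1}p_i$ are matched. The same lemma, applied to the face $x_ip_iw_i$, now shows that $p_iw_i$ is matched. So the face $x_{i+1}p_iw_i$ has two matched edges, contradicting Lemma \ref{lemH3}.
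\end{proof}

\begin{lemma}\label{lemshape}
$G_0$ is a flag triangulation of $S_4$ with $36$ vertices. $K$ is a flag triangulation of $S_4$ with two open disks removed, and its boundary components are disjoint induced $6$-cycles.
\end{lemma}

\begin{proof}
We use Lemma \ref{lemdouble}. The surface of $G_0$ is closed and has Euler characteristic $4-10=-6$, so it is $S_4$. There are $14$ lifted vertices and $1+6\cdot2+3\cdot3=22$ vertices interior to tiles.

The boundary of $K$ consists of the cycle $x_1^+w_1^-x_2^+w_2^-x_3^+w_3^-$ and the cycle obtained from it by reversing all signs. A chord of either would be a lift of an edge $w_ix_{i+2}$, and $D$ has no such edge. The Euler characteristic of $K$ is $2-10=-8$, so capping its two boundary components gives $S_4$.
\end{proof}

\subsection{The remaining surfaces.}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The surface $S$ is the connected sum of $S_4$ and a closed surface $S'$, possibly the sphere. Take any triangulation of $S'$ and form its barycentric subdivision. A $3$-cycle of the subdivision consists of an original vertex, the midpoint of an edge at that vertex, and the center of a face on that edge. So the subdivision is flag. Delete the center of one face, together with its six triangles. What remains is a flag triangulation $B$ bounded by an induced $6$-cycle.

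Glue $B$ to one boundary component of $K$ and a copy of $H_1$ to the other. By Lemmas \ref{lemglue} and \ref{lemshape}, the result $G$ is a flag triangulation of $S$. A Gr\"unbaum coloring of $G$ would restrict to one of $K$, so by Lemma \ref{lemK} there is none. Since $B$ can be arbitrarily large, we obtain infinitely many examples. The example with $36$ vertices is $G_0$. It remains to find the chromatic number and the edge-width of $G$ and $G_0$.

Give one color to the lifts with sign $+$ and a second to the lifts with sign $-$. Three further colors suffice for the interiors of the tiles. In $B$, use one of the first two colors on the original vertices and the other on the midpoints, so as to agree with the alternating coloring of its boundary, and use a third color on the centers. Thus five colors suffice. By Lemma \ref{lemtait}, four do not.

A flag triangulation has edge-width at least $4$. For the reverse inequality, let $h$ be the interior vertex of the tile of $x_1x_2x_3$, and consider the $4$-cycle $C=h\,x_2^-p_1^+x_1^-$. Draw a closed curve that crosses this tile from the midpoint of $x_2^-x_3^+$ to the midpoint of $x_2^+x_3^-$, and returns through the tile of $x_2x_3p_2$. In the first tile the path $x_2^-h\,x_1^-$ separates these two midpoints, so the curve can be drawn to cross $C$ exactly once. Hence $C$ is non-contractible.
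\end{proof}

\begin{proof}[Proof of Theorem \ref{farthm}]
Glue $m$ copies of $K$ in a row along their boundary components, and cap the two ends with copies of $H_1$. By Lemmas \ref{lemglue} and \ref{lemshape} this is a flag triangulation of $S_{4m}$, and it has $84m+12$ faces. By Lemma \ref{lemK}, in every $3$-coloring of the edges each copy of $K$ contains a face that misses a color.
\end{proof}

\section{Recognizing Colorable Flag Triangulations}\label{sec:np}

It is convenient to allow faces of any length. In this section every face is an open disk, and a graph drawn on a surface with boundary contains that boundary. A \emph{labeling} of an embedded graph assigns an element of $\{1,2,3\}$ to each edge so that the sum along every facial walk is $0$. For a triangulation this is just a Gr\"unbaum coloring. We first show that long faces can be filled in harmlessly.

\begin{lemma}\label{lemfill}
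Let $\Gamma$ be a simple graph embedded in a closed surface so that every facial walk has length at least $3$ and every $3$-cycle bounds a face. In polynomial time we can extend $\Gamma$ to a flag triangulation that has a Gr\"unbaum coloring if and only if $\Gamma$ has a labeling.
\end{lemma}

\begin{proof}
However we triangulate the faces, a Gr\"unbaum coloring restricts to a labeling of $\Gamma$, as we see by summing over the triangles inside each face. So we must fill the faces in such a way that every labeling extends and every new $3$-cycle bounds a face.

Consider a facial walk $v_0v_1\cdots v_{\ell-1}$ with $\ell\geq4$. Taking partial sums of a labeling along the walk gives a proper $4$-coloring $c$ of the corners of this face. (Two corners at the same vertex may get different colors.) By Lemma \ref{lemtait} it suffices to extend $c$ to the vertices we put inside the face. We add these in three steps, none of which depends on $c$ or joins two existing vertices.

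{\bf Step I.} Draw a new cycle $a_0b_0a_1b_1\cdots a_{\ell-1}b_{\ell-1}$ inside the face. Join $a_i$ to $v_i$, and join $b_i$ to $v_i$ and $v_{i+1}$. The graph stays simple, and the new $3$-cycles are the faces $b_iv_iv_{i+1}$, $a_ib_iv_i$, and $b_{i-1}a_iv_i$. We can color the vertices $b_i$ and then the vertices $a_i$ greedily, since each has at most three colored neighbors when its turn comes. The unfilled region is now bounded by an induced cycle of even length.

{\bf Step II.} If the unfilled region is bounded by an induced cycle $u_0u_1u_2\cdots$ of length at least $6$, add a vertex adjacent to $u_0$, $u_2$, and $u_4$, and color it greedily. This creates no $3$-cycle. It cuts off two quadrilaterals and shortens the boundary of the remaining region by $2$. Repeating this, we reach a stage where every unfilled face is bounded by an induced $4$-cycle.

{\bf Step III.} Given a face bounded by an induced $4$-cycle $sts't'$, we may fill it with two new adjacent vertices, one joined to $s,t,s'$ and the other to $s,t',s'$. Call this a \emph{diamond with poles $s,s'$}. All its $3$-cycles are faces. A proper coloring of the $4$-cycle extends over the diamond whenever $c(s)=c(s')$ or $c(t)\neq c(t')$. Indeed, if $c(s)=c(s')$, each new vertex has two colors available. If $c(s)\neq c(s')$ and $c(t)\neq c(t')$, give the color $c(t')$ to the new neighbor of $t$ and the color $c(t)$ to the new neighbor of $t'$.

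In each unfilled face $u_0u_1u_2u_3$, add a vertex $z$ adjacent to $u_0$ and $u_2$. Fill $u_0u_1u_2z$ with a diamond with poles $u_0,u_2$, and fill $u_0zu_2u_3$ with a diamond with poles $z,u_3$. If $c(u_0)=c(u_2)$, put $c(z)=c(u_3)$. Otherwise give $z$ the color missing from $u_0,u_1,u_2$. In both cases the coloring extends over the two diamonds.
\end{proof}

Next we extract from $G_0$ a piece that behaves like an edge whose label is forced to be $0$.

\begin{lemma}\label{lemzero}
There is a simple graph $Z$, embedded in an orientable surface with a single boundary cycle $xmym'$, such that
\begin{enumerate}
\item[(i)] every $3$-cycle of $Z$ bounds a face, and $x$ and $y$ are not adjacent;
\item[(ii)] $Z$ has a labeling; and
\item[(iii)] every labeling of $Z$ sums to $0$ along each of the paths $xmy$ and $xm'y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide the edges of $G_0$ one at a time, each once. At the start there is no labeling, by Lemma \ref{lemK}. At the end all faces have length $6$, so we may label every edge $1$. Hence at some stage we have a graph $\Gamma$ with no labeling, and an original edge $xy$ whose subdivision produces a graph with a labeling.

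Cut the surface of $\Gamma$ open along $xy$, and subdivide the two copies of this edge by $m$ and $m'$. Call the result $Z$. Each $3$-cycle of $Z$ is a $3$-cycle of $G_0$ with no subdivided edge, so (i) holds. For (ii), take a labeling of $\Gamma$ with $xy$ subdivided, and use the labels of the subdivided edge on both $xmy$ and $xm'y$.

Finally, take any labeling of $Z$. Adding the equations of all the faces shows that the paths $xmy$ and $xm'y$ have the same sum $t$. If $t$ were nonzero, then giving $xy$ the label $t$ would produce a labeling of $\Gamma$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{npthm}]
The problem is clearly in NP. Holyer proved that it is NP-complete to decide whether a cubic graph $H$ is $3$-edge-colorable \cite{h}, and we may take $H$ to be connected. Choose any rotation system for $H$. This embeds $H$ in an orientable surface. The dual $H^*$ may have loops and parallel edges, but its facial walks have length $3$, and its labelings are exactly the proper $3$-edge-colorings of $H$.

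Divide each edge of $H^*$ into three parts. Keep the first part as an ordinary edge. For each of the other two in turn, cut the surface open along it and sew a copy of $Z$ into the slit, with $x$ and $y$ at the ends. We obtain a graph $\Gamma$ in a closed orientable surface. Its faces are those of the copies of $Z$, together with one face for each face of $H^*$.

In a labeling of $\Gamma$, each side of each slit contributes $0$ to its facial sum, by Lemma \ref{lemzero}(iii). The labels of the ordinary edges therefore form a labeling of $H^*$. Conversely, by (ii) and (iii), any labeling of $H^*$ can be placed on the ordinary edges and completed to a labeling of $\Gamma$.

Consider a cycle of $\Gamma$ that is not contained in a single copy of $Z$. If it uses an edge of some copy, it runs through that copy from $x$ to $y$. It therefore passes through all three parts of some edge of $H^*$, and by (i) its length is at least $1+2+2=5$. So $\Gamma$ is simple and all its $3$-cycles bound faces. Lemma \ref{lemfill} now produces, in polynomial time, an orientable flag triangulation that has a Gr\"unbaum coloring if and only if $H$ is $3$-edge-colorable.
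\end{proof}

\end{document}
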